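\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\CP{\mathcal{P}}
\newcommand\CF{\mathcal{F}}
\newcommand\CC{\mathcal{C}}
\newcommand\CE{\mathcal{E}}
\newcommand\rs{{*_r}}
\newcommand\bo{\mathbf{1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{coker}

\begin{document}

\title{\bf Filtered Cohomologies on Symplectic Manifolds\\ and the Bianchi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsai, Tseng and Yau showed that the filtered forms of a symplectic manifold make up an elliptic complex, that its cohomology resolves the Lefschetz maps, and that it is an $A_\infty$-algebra with $m_k=0$ for $k\geq 4$. We give a short, self-contained proof of these results, for every filtration degree and with the original formulas. The first two follow from one short exact sequence. For the third, we regard the inclusion of the filtered forms into all forms as a connection. Its curvature is $\om^{p+1}\Phi$ for an explicit cochain $\Phi$. The second-order differential, the derivative terms of the product, and $m_3$ are the three components of $\nabla\Phi$, and all the $A_\infty$ relations reduce to $\nabla^2\Phi=\om^{p+1}[\Phi,\Phi]=0$. The homotopy transfer theorem is not used.
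\end{abstract}

\tableofcontents

\section{Introduction}

A differential form on a symplectic manifold $(M^{2n},\om)$ splits uniquely into Lefschetz components $\om^i\wedge B$ with $B$ primitive. Fix $0\le p\le n$. The forms whose components all have $i\le p$ make up the space $F^p\Om$ of \emph{$p$-filtered forms} of Tsai, Tseng and Yau \cite{TTY}. The main result of their paper has three parts. Two copies of $F^p\Om$ join into an elliptic complex, the cohomology of this complex resolves multiplication by $\om^{p+1}$, and the complex is an $A_\infty$-algebra.

The formulas involved are unusual. One differential has order two, the product contains derivatives, and associativity holds only up to a homotopy $m_3$. Why do these formulas fit together, and why is nothing needed beyond $m_3$? We give a proof that answers both questions. It assumes only the Lefschetz decomposition and the cohomology sequence of a short exact sequence of complexes. Let us describe the three parts in turn.

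\medskip
\noindent{\it (1) The elliptic complex}

The complex in question is
\begin{equation}\label{cx}
0\to F^p\Om^0\xrightarrow{d_+}\cdots\xrightarrow{d_+}F^p\Om^{n+p}
\xrightarrow{-\partial_+\partial_-}\overline{F^p\Om^{n+p}}
\xrightarrow{-d_-}\cdots\xrightarrow{-d_-}\overline{F^p\Om^{0}}\to 0\,.
\end{equation}
A bar marks the second copy, and the operators are recalled in Section \ref{sec_pre}. We call this complex $\CF$, number its terms from $0$ to $2n+2p+1$, and write $F^pH^j$ for its cohomology.

Ellipticity is proved in \cite{TTY} by a four-step calculation in an adapted basis. Eastwood \cite{E} obtained the $p=0$ complex, and a $G_2$ analogue, from the spectral sequence of a double complex, and saw that ellipticity is then inherited from the de Rham complex. Theorem \ref{thm_ell} uses his idea, with a single short exact sequence (Lemma \ref{lem_ses}) in place of the spectral sequence.

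\medskip
\noindent{\it (2) The Lefschetz maps}

The second part is a long exact sequence involving the de Rham cohomology $H_d^*$:
\begin{equation}\label{les}
\cdots\to H_d^{j-2p-2}\xrightarrow{L^{p+1}}H_d^{j}\xrightarrow{\;f\;}F^pH^j
\xrightarrow{\;g\;}H_d^{j-2p-1}\xrightarrow{L^{p+1}}H_d^{j+1}\to\cdots\,.
\end{equation}
In \cite{TTY} it comes from a chase through a diagram with a shift in the middle; see also \cite{E} for $p=0$ and \cite{UV} for general $p$. Tanaka and Tseng \cite{TT} explained it by showing that $\CF$ is equivalent to the mapping cone of $\om^{p+1}$, through explicit chain maps in both directions. We need only one of their maps, and Lemma \ref{lem_ses} shows in a few lines that it is a quasi-isomorphism. This gives Theorem \ref{thm_les}.

\medskip
\noindent{\it (3) The $A_\infty$-algebra}

This is the longest proof in \cite{TTY}, and it is where our main simplification lies. The original argument checks the Leibniz rule in four cases, computes the associator in three cases, and then expands a five-term identity in four variables. The equivalence of \cite{TT} takes the resulting structure as given. The shortest alternative we know of is the method that Case \cite{Case}, following Calderbank and Diemer \cite{CD}, applied to the Rumin complex of a contact manifold. Adapted to the cone of \cite{TT}, it would construct a deformation retraction onto $\CF$, invoke the homotopy transfer theorem with Markl's recursive formulas \cite{Markl}, show that the recursion stops, and compare the outcome with the formulas of \cite{TTY}. The $A_\infty$ relations themselves would then be supplied by the transfer theorem.

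We prove the relations directly, with no retraction, recursion or division into ranges of degrees. The space $\CF$ carries an evident differential graded algebra structure $\mu$, and the operations of \cite{TTY} differ from $\mu$ by a correction $\gamma$. In Quillen's calculus of cochains \cite{Q}, the inclusion $F^p\Om\subset\Om$ defines a connection $\nabla$. Modulo $\om^{p+1}$ the inclusion respects differentials and products, so the curvature has the form $\om^{p+1}\Phi$. The key observation is that
\[
\gamma=\nabla\Phi\,.
\]
The $A_\infty$ relations say that $\nabla\gamma=0$, and this holds because $\Phi$ commutes with itself. The tools are classical, but to our knowledge this description of the algebra is new. The proof is in Section \ref{sec_ainf}. The appendix recovers the theorem of \cite{TTY} that compares the product with the wedge and Massey products.

\section{Preliminaries}\label{sec_pre}

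In this section we fix notation, rewrite \eqref{cx} as one formula, and place it in a short exact sequence. The manifold $M$ need not be compact. We write $\Om=\Om^*(M)$, denote the wedge product of forms by juxtaposition, and let $|a|$ be the degree of $a$.

\subsection{Algebraic operators on forms}

Let $L$ be multiplication by $\om$. For $0\le s\le n$, the space of primitive $s$-forms is $\CP^s=\Om^s\cap\ker L^{n-s+1}$. The Lefschetz decomposition \cite{Weil} is the pointwise fact that $L^{n-s}$ is injective on $\CP^s$ and
\[
\Om=\bigoplus_{s=0}^n\ \bigoplus_{i=0}^{n-s}L^i\CP^s\,.
\]
Put $w=\om^{p+1}$. For $B\in\CP^s$ and $0\le i\le n-s$, define
\[
\rs(L^iB)=L^{n-s-i}B\,,\qquad
\ell(L^iB)=\begin{cases}L^{i-p-1}B&\text{if } i>p\,,\\ 0&\text{if } i\le p\,.\end{cases}
\]
The operator $\ell$ is written $L^{-(p+1)}$ in \cite{TTY}. The two operators
\[
\Pi=\bo-w\ell\,,\qquad \Pi^*=\bo-\ell w
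\]
are the projections onto the summands with $i\le p$ and with $i\ge n-s-p$, respectively. Hence
\[
\ker\Pi=w\Om\,,\qquad \im\Pi^*=\ker w\,,\qquad \Pi^*\ell=0\,,\qquad \Pi^*=\rs\,\Pi\,\rs\,.
\]
We abbreviate
\[
Q=\im\Pi=F^p\Om\,,\qquad K=\ker w=\rs\,Q\,.
\]
A summand of $Q$ has degree $2i+s\le n+i\le n+p$. So $Q$ vanishes in degrees above $n+p$, and $K$ vanishes in degrees below $n-p$.

\subsection{The complex of filtered forms}

If $B\in\CP^s$, then $L^{n-s+1}dB=0$, so $dB$ has components only for $i=0,1$. Following \cite{TY}, write $dB=\partial_+B+L\,\partial_-B$ with $\partial_\pm B$ primitive. The operators in \eqref{cx} are
\[
d_+=\Pi\,d\,,\qquad d_-=\rs\,d\,\rs\,,\qquad
\partial_+\partial_-(L^pB)=L^p\,\partial_+\partial_-B\,,
\]
the last acting on $Q^{n+p}=L^p\CP^{n-p}$.

As in \cite{E,UV}, it is convenient to regard the second half of \eqref{cx} as $K$. Let $\theta$ be a formal variable of degree $2p+1$, and identify a barred form $\bar A$ with $\theta\,\rs\bar A$. This respects degrees and gives
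\[
\CF=Q\oplus\theta K\,.
\]
From now on, $a,b,c$ denote elements of $Q$, and $u,v$ denote elements of $K$.

\begin{lem}\label{lem_m1}
The operators of \eqref{cx} are given in all degrees by
\begin{equation}\label{m1}
m_1(a+\theta u)=\Pi\,da-\theta\,(du+\Pi^*d\ell da)\,.
\end{equation}
\end{lem}

\begin{proof}
The terms $\Pi\,da$ and $-\theta\,du$ are $d_+$ and $-d_-$. The form $\Pi^*d\ell da\in K$ has degree $|a|-2p$, so it vanishes unless $|a|=n+p$. In that case $a=L^pB$ with $B\in\CP^{n-p}$. Since $L^p\CP^{n-p+1}=0$, we have $da=L^{p+1}\partial_-B$ and $\ell da=\partial_-B$. In degree $n-p$, the operator $\Pi^*$ takes the primitive part. Thus $\Pi^*d\ell da=\partial_+\partial_-B=\rs\,\partial_+\partial_-a$.
\end{proof}

\subsection{A short exact sequence}

Let $\CC=\Om\oplus\theta\Om$ be the graded commutative algebra obtained by adjoining $\theta$ to $\Om$. Extend $d$ to a derivation $D$ with $D\theta=-w$, so that
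\[
D(\alpha+\theta\beta)=d\alpha-w\beta-\theta\,d\beta\,,\qquad D^2=0\,.
\]
Define $\iota:\CF\to\CC$ by
\begin{equation}\label{iota}
\iota(a+\theta u)=a+\theta\,(u+\ell da)\,.
\end{equation}
Up to the sign of $\theta$, the cone $\CC$ and the map $\iota$ are those of Tanaka and Tseng \cite[Section 3]{TT}. We will describe the image of $\iota$ by one condition imposed on both $z$ and $Dz$, in the way that the Rumin complex is described in \cite{Case}. Set $\CE^j=(w\Om)^j\oplus(w\Om)^{j+1}$, with differential $(y,y')\mapsto(y',0)$. The complex $\CE$ is clearly acyclic.

\begin{lem}\label{lem_ses}
We have $m_1^2=0$, and there is a short exact sequence of complexes
\[
0\to\CF\xrightarrow{\;\iota\;}\CC\xrightarrow{\;\rho\;}\CE\to0\,.
\]
In particular, $\iota$ is an isomorphism on cohomology. If $z=\alpha+\theta\beta$ is $D$-closed, then
\begin{equation}\label{inv}
z+D(\theta\,\ell\alpha)=\iota\big(\Pi\alpha+\theta\,\Pi^*(\beta-d\ell\alpha)\big)\,.
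\end{equation}
\end{lem}

\begin{proof}
Put $\pi(\alpha+\theta\beta)=(\bo-\Pi)\alpha$ and $\rho z=(\pi z,\pi Dz)$. Then $\rho$ is a chain map because $D^2=0$. Explicitly,
\[
\rho(\alpha+\theta\beta)=\big((\bo-\Pi)\alpha\,,\ w(\ell d\alpha-\beta)\big)\,.
\]
Choosing first $\alpha$ and then $\beta$ shows that $\rho$ is onto. Its kernel is given by $\alpha\in Q$ and $\beta-\ell d\alpha\in K$, which is the image of $\iota$. This image is therefore a subcomplex.

Since $\Pi^*\ell=0$, the map $\kappa(\alpha+\theta\beta)=\Pi\alpha+\theta\,\Pi^*\beta$ is a left inverse of $\iota$. So $\iota$ is injective, and the differential that $D$ induces on $\CF$ is $\kappa D\iota$. As $D\iota(a+\theta u)=\Pi\,da-\theta(du+d\ell da)$, this differential is $m_1$.

Finally, the left side of \eqref{inv} is $z'=\Pi\alpha+\theta(\beta-d\ell\alpha)$. It satisfies $\pi z'=0$ and $Dz'=0$. Hence it lies in $\ker\rho=\im\iota$, and $z'=\iota\kappa z'$.
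\end{proof}

Note that the only properties of $d$ used in this proof are that it is linear of degree one, that $d^2=0$, and that it commutes with $w$. We will combine the lemma with the tautological exact sequence of complexes
\begin{equation}\label{cone}
0\to\Om\to\CC\to\theta\Om\to0\,,
\end{equation}
in which the quotient has differential $\theta\beta\mapsto-\theta\,d\beta$.

\section{Ellipticity of the filtered complex}

The case $p=0$ of the next theorem is in \cite{TY,E}, and the general case is \cite[Theorem 3.1]{TTY}. Following Eastwood \cite[Section 3]{E}, we repeat the construction of the complex at the level of symbols.

\begin{thm}\label{thm_ell}
For $0\le p\le n$, the sequence \eqref{cx} is an elliptic complex.
\end{thm}

\begin{proof}
It is a complex by Lemmas \ref{lem_m1} and \ref{lem_ses}. Fix $x\in M$ and a nonzero $\xi\in T_x^*M$. The operators $\Pi$, $\Pi^*$ and $\ell$ are bundle maps. So the sequence of principal symbols, of order two in the middle and order one elsewhere, is obtained from \eqref{m1} by replacing $(\Om,d)$ with $(\bigwedge T_x^*M,\ \xi\wedge)$.

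The operator $\xi\wedge$ squares to zero and commutes with $w$, so Lemma \ref{lem_ses} and \eqref{cone} remain valid after this replacement. The complex $(\bigwedge T_x^*M,\ \xi\wedge)$ is acyclic, since contraction with a vector $X$ with $\xi(X)=1$ is a contracting homotopy. By \eqref{cone} the corresponding cone is acyclic, and by Lemma \ref{lem_ses} so is the symbol sequence.
\end{proof}

\section{Resolution of the Lefschetz maps}

Applied to forms instead of symbols, the same two sequences give \cite[Theorem 4.2]{TTY}. In the notation of that paper, $F^pH^j$ is $F^pH^j_+$ for $j\le n+p$ and $F^pH_-^{2n+2p+1-j}$ for $j>n+p$.

\begin{thm}\label{thm_les}
On any symplectic manifold, and for $0\le p\le n$, the sequence \eqref{les} is exact, where
\begin{equation}\label{fg}
f(\alpha)=\Pi\alpha-\theta\,\Pi^*d\ell\alpha\,,\qquad g(a+\theta u)=u+\ell da\,.
\end{equation}
In terms of filtered forms, $(f,g)=(\Pi,\ \ell d)$ for $j\le n+p$, and $(f,g)=(-\Pi\,\rs\,d\ell,\ \rs)$ for $j>n+p$.
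\end{thm}

\begin{proof}
Take the cohomology sequence of \eqref{cone}. Its connecting map is $-L^{p+1}$, because $D(\theta\beta)=-w\beta$ for closed $\beta$. This sign does not affect exactness. Now use $\iota$ to replace $H^j(\CC)$ by $F^pH^j$. The map into $F^pH^j$ becomes $f$, by \eqref{inv} with $\beta=0$. The map out of it becomes $g$, by \eqref{iota}.
\end{proof}

The sequence is displayed in \cite{TTY} without the minus sign in $f$. That sign matters only for products, and ours is the one used in \cite[Appendix A]{TTY}.

\begin{cor}
For every $j$,
\[
F^pH^j\cong\cok\big(L^{p+1}:H_d^{j-2p-2}\to H_d^j\big)\oplus\ker\big(L^{p+1}:H_d^{j-2p-1}\to H_d^{j+1}\big)\,.
\]
In particular, $F^pH^j$ is finite-dimensional when $M$ is compact.
\end{cor}

\begin{rmk}
The second exact triangle of \cite{TTY} also follows. For composable chain maps $\phi$ and $\psi$, the cohomologies of the cones of $\phi$, $\psi\phi$ and $\psi$ form a long exact sequence; this is the octahedral axiom \cite[Section 10.2]{Weibel}. For $\phi=L^{l+1}$ and $\psi=L^r$, Lemma \ref{lem_ses} turns it into
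\[
\cdots\to F^lH^{j-2r}\to F^{l+r}H^j\to F^{r-1}H^j\to F^lH^{j-2r+1}\to\cdots\,.
\]
\end{rmk}

\section{The $A_\infty$-algebra of filtered forms}\label{sec_ainf}

We use the sign conventions of \cite{Keller,TTY}. Tensor products of maps obey the Koszul rule $(\phi\otimes\psi)(x\otimes y)=(-1)^{|x|\deg\psi}\phi(x)\otimes\psi(y)$. Let $m=m_1+m_2+\cdots$ be a family of operations on a graded vector space, where $m_s$ has $s$ arguments and degree $2-s$. For a multilinear map $\phi$ with $k$ arguments, set
\begin{equation}\label{circ}
\phi\circ m=\sum_{s\ge1}\ \sum_{r+1+t=k}(-1)^{r+st}\,\phi\,(\bo^{\otimes r}\otimes m_s\otimes\bo^{\otimes t})\,,
\end{equation}
and extend additively in $\phi$. This expression is also additive in $m$. The family $m$ is an \emph{$A_\infty$-structure} if $m\circ m=0$. When only $m_1$ and $m_2$ are present, this says that they form a differential graded algebra.

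\subsection{The operations}

\begin{defn}[{\cite[Section 5]{TTY}}]\label{def_ops}
Let $m_1$ be the differential of \eqref{cx}. For unbarred forms $a,b,c$ and barred forms $\bar A,\bar A'$, the product $m_2=\times$ and the map $m_3$ are
\begin{gather*}
a\times b=\Pi(ab)+\Pi\,\rs\big[-d\ell(ab)+(\ell da)\,b+(-1)^{|a|}a\,(\ell db)\big]\,,\\
a\times\bar A=(-1)^{|a|}\,\rs\big(a\,(\rs\bar A)\big)\,,\qquad
\bar A\times a=\rs\big((\rs\bar A)\,a\big)\,,\qquad \bar A\times\bar A'=0\,,\\
m_3(a,b,c)=\Pi\,\rs\big[a\,\ell(bc)-\ell(ab)\,c\big]\,.
\end{gather*}
Every term on the right except $\Pi(ab)$ is regarded as barred. The map $m_3$ vanishes if one of its arguments is barred, and $m_k=0$ for $k\ge4$.
\end{defn}

\begin{thm}\label{thm_ainf}
For $0\le p\le n$, these operations make $\CF$ an $A_\infty$-algebra, and $\times$ is graded commutative. Consequently $F^pH^*$ is an associative, graded commutative ring.
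\end{thm}

Before giving the proof, we rewrite the definition on $Q\oplus\theta K$. By Lemma \ref{lem_m1} and $\rs\,\Pi\,\rs=\Pi^*$, it reads
\begin{equation}\label{split}
m=\mu+\theta\gamma\,.
\end{equation}
Here $\mu=\mu_1+\mu_2$ is given by
\[
\mu_1(a+\theta u)=\Pi\,da-\theta\,du\,,\qquad
\mu_2(a+\theta u,\,b+\theta v)=\Pi(ab)+\theta\big(ub+(-1)^{|a|}av\big)\,.
\]
The correction $\gamma=\gamma_1+\gamma_2+\gamma_3$ vanishes when an argument lies in $\theta K$, and otherwise
\begin{equation}\label{gamma}
\begin{aligned}
\gamma_1(a)&=\Pi^*\big[-d\ell da\big]\,,\\
\gamma_2(a,b)&=\Pi^*\big[-d\ell(ab)+(\ell da)\,b+(-1)^{|a|}a\,(\ell db)\big]\,,\\
\gamma_3(a,b,c)&=\Pi^*\big[a\,\ell(bc)-\ell(ab)\,c\big]\,.
\end{aligned}
\end{equation}

Now $\Om\oplus\theta K$ is a differential subalgebra of $\CC$. Since $wK=0$, it contains $w\Om$ as a differential ideal, and the quotient is $(\CF,\mu)$. Thus $(\CF,\mu)$ is a commutative differential graded algebra. In it, $Q$ is a differential subalgebra and $\theta K$ is a differential ideal of square zero. It remains to understand $\gamma$.

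\subsection{Cochains and curvature}

We use Quillen's device \cite{Q} of treating a linear map between algebras as a connection form, whose curvature measures its failure to be a homomorphism. The setting is the usual algebra of cochains on the bar construction. We spell it out in order to fix the signs.

A \emph{cochain} is a finite sum of homogeneous linear maps $\phi:Q^{\otimes k}\to\Om$ with $k\ge1$. Such a map has \emph{total degree} $|\phi|=k+\deg\phi$. Write $\phi\wedge\psi$ for $\phi\otimes\psi$ followed by the wedge product. For $\phi$ with $k$ arguments, define
\[
\phi\cdot\psi=(-1)^{k|\psi|}\,\phi\wedge\psi\,,\qquad
\delta\phi=d\phi+(-1)^{|\phi|}\,\phi\circ\mu\,,
\]
where $d\phi$ means $\phi$ followed by $d$.

\begin{lem}\label{lem_dga}
The cochains, graded by total degree, form a differential graded algebra.
\end{lem}

\begin{proof}
Let $\phi$ and $\psi$ have $k$ and $l$ arguments. Both bracketings of $\phi\cdot\psi\cdot\chi$ give $\phi\wedge\psi\wedge\chi$ with the sign $(-1)^{k|\psi|+(k+l)|\chi|}$, so the product is associative. The Leibniz rule for $\delta$ follows from
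\begin{align*}
d(\phi\cdot\psi)&=d\phi\cdot\psi+(-1)^{|\phi|}\,\phi\cdot d\psi\,,\\
(\phi\cdot\psi)\circ\mu_s&=(-1)^{|\psi|}(\phi\circ\mu_s)\cdot\psi+\phi\cdot(\psi\circ\mu_s)\,.
\end{align*}
The first line is the Leibniz rule in $\Om$. For the second, split the sum \eqref{circ} for $(\phi\wedge\psi)\circ\mu_s$ according to whether $\mu_s$ enters $\phi$ or $\psi$. This gives $(-1)^{s(l+\deg\psi)}(\phi\circ\mu_s)\wedge\psi+(-1)^k\phi\wedge(\psi\circ\mu_s)$. Now multiply by $(-1)^{k|\psi|}$, noting that $\phi\circ\mu_s$ has $k+s-1$ arguments and that $|\psi\circ\mu_s|=|\psi|+1$.

Finally, $\delta^2\phi=-(\phi\circ\mu)\circ\mu$. We have $\phi\circ\mu=(-1)^{k-1}\phi\,d_\otimes+\phi\,b'$, where
\[
d_\otimes=\sum\bo^{\otimes r}\otimes\mu_1\otimes\bo^{\otimes t}\,,\qquad
b'=\sum(-1)^r\,\bo^{\otimes r}\otimes\mu_2\otimes\bo^{\otimes t}\,.
\]
Hence $(\phi\circ\mu)\circ\mu=\phi\,\big[d_\otimes^2+(-1)^k(b'd_\otimes-d_\otimes b')+b'^2\big]$. The three terms vanish by $\mu_1^2=0$, the Leibniz rule, and associativity in $Q$.
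\end{proof}

Let $\tau$ be the cochain $\tau(a)=-a$, of total degree one. Its covariant derivative and curvature are
\[
\nabla\phi=\delta\phi+\tau\cdot\phi-(-1)^{|\phi|}\phi\cdot\tau\,,\qquad R=\delta\tau+\tau\cdot\tau\,.
\]
As in any differential graded algebra, expanding these definitions gives the Bianchi identity and the curvature formula
\begin{equation}\label{bianchi}
\nabla R=0\,,\qquad \nabla^2\phi=R\cdot\phi-\phi\cdot R\,.
\end{equation}
The curvature has the two components $R(a)=\Pi\,da-da$ and $R(a,b)=\Pi(ab)-ab$. Since $\Pi-\bo=-w\ell$, we obtain
\begin{equation}\label{Phi}
R=w\,\Phi\,,\qquad\text{where}\quad \Phi=\Phi_1+\Phi_2\,,\quad \Phi_1(a)=-\ell da\,,\quad \Phi_2(a,b)=-\ell(ab)\,.
\end{equation}
Both components of $\Phi$ have the even total degree $-2p$.

\begin{prop}\label{prop_key}
We have $\gamma=\nabla\Phi$ and $\nabla\gamma=0$.
\end{prop}

\begin{proof}
The form $w$ is closed, even and central, so it can be moved through $\delta$, $\nabla$ and products. By \eqref{bianchi} and \eqref{Phi},
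\[
w\,\nabla\Phi=\nabla R=0\,,\qquad \nabla^2\Phi=w\,(\Phi\cdot\Phi-\Phi\cdot\Phi)=0\,.
\]
The first equation says that $\nabla\Phi$ takes values in $K$, so $\nabla\Phi=\Pi^*\nabla\Phi$. The term $\Phi\circ\mu$ takes values in $\im\ell$, which $\Pi^*$ annihilates. Therefore
\[
\nabla\Phi=\Pi^*\big[d\Phi+\tau\cdot\Phi-\Phi\cdot\tau\big]\,.
\]
The terms in the bracket are
\begin{align*}
d\Phi_1(a)&=-d\ell da\,, & d\Phi_2(a,b)&=-d\ell(ab)\,,\\
(\tau\cdot\Phi_1)(a,b)&=(-1)^{|a|}a\,(\ell db)\,, & (\tau\cdot\Phi_2)(a,b,c)&=a\,\ell(bc)\,,\\
-(\Phi_1\cdot\tau)(a,b)&=(\ell da)\,b\,, & -(\Phi_2\cdot\tau)(a,b,c)&=-\ell(ab)\,c\,.
\end{align*}
These are exactly the six terms of \eqref{gamma}. Hence $\gamma=\nabla\Phi$ and $\nabla\gamma=\nabla^2\Phi=0$.
\end{proof}

\begin{rmk}
The passage from the exact sequence $0\to K\to\Om\xrightarrow{w}\Om\to Q\to0$ to $\gamma$ is a differential graded version of the classical Hochschild $3$-cocycle of a crossed extension; see \cite{BM}. Equation \eqref{Phi} also has a geometric counterpart. Tseng and Zhou \cite{TZ} arrive at connections with curvature $\om\,\Phi$ by twisting the $A_\infty$-algebra of \cite{TTY} with a vector bundle. Here an equation of the same shape produces the algebra itself.
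\end{rmk}

\subsection{The $A_\infty$ relations}

\begin{proof}[Proof of Theorem \ref{thm_ainf}]
Expand $m\circ m$ using \eqref{split}. We have $\mu\circ\mu=0$ because $(\CF,\mu)$ is a differential graded algebra. We also have $(\theta\gamma)\circ(\theta\gamma)=0$ because $\gamma$ vanishes on $\theta K$. So
\[
m\circ m=\mu\circ(\theta\gamma)+\theta\,(\gamma\circ\mu)\,.
\]
If some argument lies in $\theta K$, both terms vanish, since $\theta K$ is a differential ideal of square zero on which $\gamma$ vanishes. On arguments in $Q$, the terms of $\mu\circ(\theta\gamma_s)$ are
\begin{align*}
\mu_1\,(\theta\gamma_s)&=-\theta\,d\gamma_s\,,\\
(-1)^s\mu_2\,(\theta\gamma_s\otimes\bo)&=-(-1)^s\,\theta\,(\gamma_s\wedge\tau)=-\theta\,(\gamma_s\cdot\tau)\,,\\
-\mu_2\,(\bo\otimes\theta\gamma_s)&=\theta\,(\tau\wedge\gamma_s)=-\theta\,(\tau\cdot\gamma_s)\,,
\end{align*}
where the last line uses that $|\gamma|=1-2p$ is odd. Adding up and applying Proposition \ref{prop_key}, we find
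\[
m\circ m=-\theta\,\big(d\gamma-\gamma\circ\mu+\tau\cdot\gamma+\gamma\cdot\tau\big)=-\theta\,\nabla\gamma=0\,.
\]
This proves the $A_\infty$ relations for every number of arguments.

The product $\mu_2$ is graded commutative. So is $\gamma_2$, by \eqref{gamma} and the fact that $\ell d$ has odd degree. The relations with two and three arguments say that $\times$ satisfies the Leibniz rule and is associative up to the homotopy $m_3$. Hence it induces an associative, graded commutative product on $F^pH^*$.
\end{proof}

We can now see why the operations stop at $m_3$. The curvature has at most two arguments, and $\nabla$ adds at most one.

\appendix
\section{Compatibility with the wedge and Massey products}

We finish by deducing \cite[Theorem 5.2]{TTY}. Let $\xi$ and $\xi'$ be closed forms with $w\xi=d\eta$ and $w\xi'=d\eta'$. Their Massey product with middle entry $w$ is
\[
\langle\xi,\xi'\rangle_p=\big[\,\xi\,\eta'+(-1)^{|\eta|}\eta\,\xi'\,\big]\,,
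\]
taken in $H_d^*$ modulo the ideal generated by $[\xi]$ and $[\xi']$.

\begin{thm}
The map $\iota:F^pH^*\to H^*(\CC)$ is a ring isomorphism. The map $f:H_d^*\to F^pH^*$ is a ring homomorphism, and $g(x\times y)$ represents $\langle g(x),g(y)\rangle_p$ for all homogeneous cocycles $x,y\in\CF$.
\end{thm}

\begin{proof}
Write $x=a+\theta u$ and $y=b+\theta v$, so that $\iota x=a+\theta g(x)$ and $\iota y=b+\theta g(y)$. The product
\[
\iota x\;\iota y=ab+\theta\big(g(x)\,b+(-1)^{|x|}a\,g(y)\big)
\]
is $D$-closed. Apply \eqref{inv} to it. By \eqref{fg}, \eqref{split} and \eqref{gamma}, the result is
\begin{equation}\label{mult}
\iota x\;\iota y+D\big(\theta\,\ell(ab)\big)=\iota(x\times y)\,.
\end{equation}
Thus $\iota$ is multiplicative on cohomology. The composite $\iota f$ is induced by the inclusion of algebras $\Om\subset\CC$, so $f$ is multiplicative too.

Since $\iota x$ and $\iota y$ are closed, $w\,g(x)=da$ and $w\,g(y)=db$. We may therefore take $\eta=a$ and $\eta'=b$ in the Massey product. The coefficient of $\theta$ in \eqref{mult} reads
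\[
g(x\times y)=g(x)\,b+(-1)^{|x|}a\,g(y)-d\ell(ab)\,,
\]
which proves the last claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} H.-J. Baues and E. G. Minian, \emph{Crossed extensions of algebras and Hochschild cohomology}, Homology Homotopy Appl. \textbf{4} (2002), 63--82.

\bibitem{CD} D. M. J. Calderbank and T. Diemer, \emph{Differential invariants and curved Bernstein--Gelfand--Gelfand sequences}, J. Reine Angew. Math. \textbf{537} (2001), 67--103.

\bibitem{Case} J. S. Case, \emph{A simple construction of the Rumin algebra}, arXiv:2207.00647.

\bibitem{E} M. Eastwood, \emph{Extensions of the coeffective complex}, Illinois J. Math. \textbf{57} (2013), 373--381; arXiv:1203.6714.

\bibitem{Keller} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem{Markl} M. Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative) structures}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006), 139--151.

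\bibitem{Q} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\bibitem{TT} H. L. Tanaka and L.-S. Tseng, \emph{Odd sphere bundles, symplectic manifolds, and their intersection theory}, Camb. J. Math. \textbf{6} (2018), 213--266; arXiv:1702.03423.

\bibitem{TTY} C.-J. Tsai, L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: III}, J. Differential Geom. \textbf{103} (2016), 83--143. Our references are to the February 2014 version, arXiv:1402.0427.

\bibitem{TY} L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: II}, J. Differential Geom. \textbf{91} (2012), 417--443; arXiv:1011.1250.

\bibitem{TZ} L.-S. Tseng and J. Zhou, \emph{Symplectic flatness and twisted primitive cohomology}, J. Geom. Anal. \textbf{32} (2022), article 282; arXiv:2208.12189.

\bibitem{UV} L. Ugarte and R. Villacampa, \emph{Symplectic harmonicity and generalized coeffective cohomologies}, arXiv:1404.6777.

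\bibitem{Weibel} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\bibitem{Weil} A. Weil, \emph{Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes}, Hermann, Paris, 1958.

\end{thebibliography}

\end{document}
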